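\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[numbers]{natbib}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\CPI}{C_{\mathsf{PI}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\InO}{\textbf{In-and-Out}}

\title{An Elementary Proof of Efficient Nonconvex Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vempala and Wibisono proved that the In-and-Out algorithm samples a compact body
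$\X\subset\R^n$ from a warm start with $\tilde O(n^3)$ membership queries, given a
Poincar\'e inequality and a volume growth condition. We give a short proof of their
theorem from first principles. It consists of one variance inequality and one bound on
the expected number of trials, which also controls the failure probability.
Replacing the second ingredient by an application of Gaussian concentration lowers the
complexity to $\tilde O(n^2)$, as in the convex case.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Drawing a uniform point from a high-dimensional set, given only a membership oracle, is
one of the basic problems of algorithmic geometry. Dyer, Frieze and Kannan~\cite{DFK91}
solved it in polynomial time for \textit{convex} bodies, and Applegate and
Kannan~\cite{AK91} went on to logconcave densities. After many improvements, the \InO{}
algorithm of Kook, Vempala and Zhang~\cite{KVZ26} samples a near-isotropic convex body in
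$\R^n$ from a warm start with $\tilde O(n^2)$ queries and a guarantee in R\'enyi
divergence. See~\cite{KV26} for the logconcave version.

Much less is known for \textit{nonconvex} bodies. Chandrasekaran, Dadush and
Vempala~\cite{CDV10} handled star-shaped bodies with a large core. Recently, Vempala and
Wibisono~\cite{VW26} obtained a theorem that covers both families and many other sets:
\InO{} needs only $\tilde O(n^3)$ queries when the body satisfies isoperimetry and a
volume growth condition. In this paper we give a simpler proof of that theorem. Each of
the two assumptions is used once, and we describe their roles in turn.

\paragraph{Isoperimetry.}
\InO{} implements the \textit{Proximal Sampler} of Lee, Shen and Tian~\cite{LST21}.
Chen, Chewi, Salim and Wibisono~\cite{CCSW22} proved that this ideal chain converges in
R\'enyi divergence under a Poincar\'e inequality, by following the divergence along the
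heat flow. Their result was extended to uniform distributions in~\cite{KVZ26}, and is
imported by~\cite{VW26}. From a warm start, less is needed. The densities stay bounded,
so it is enough to show that their variance decays, and this follows from the law of
total variance.

\paragraph{Volume growth condition.}
The main work of~\cite{VW26} is to bound the cost of the implementation, which depends on
how far a Gaussian step strays from the body. They estimate this by integrating a
pointwise density bound over the exterior of the body, using the co-area formula,
integration by parts and inequalities for the Gamma function. We replace that
calculation by the following observation:
\begin{center}
{\em A step that starts in the body ends no farther from it than the length of the step.}
\end{center}
The volume growth condition is then needed at only one radius. We also dispense with a
separate analysis of failure. A run that fails has spent a full budget of trials, so
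Markov's inequality bounds the failure probability in terms of the expected cost.

\subsection{Algorithm: In-and-Out}

We study the algorithm of~\cite{KVZ26,VW26} without modification.

\begin{algorithm}[H]
\caption{\InO{}, with initial point $x_0\in\X$, step size $h$, number of steps $T$, and threshold $N$.}
\begin{algorithmic}[1]
\FOR{$i=0,\dots,T-1$}
\STATE Draw $y_i\sim\N(x_i,hI_n)$.
\STATE Draw independent points from $\N(y_i,hI_n)$ until one lies in $\X$, and call it
$x_{i+1}$. If the first $N$ points all miss $\X$, stop and declare \textbf{Failure}.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Each draw in Step 3 is a \textit{trial}, and costs one membership query and $O(n)$
arithmetic operations. Let $\Succ$ be the event that all $T$ iterations are completed, and
let $\rho_T$ be the law of the output $x_T$ conditioned on $\Succ$.

\subsection{Main result: Iteration complexity of In-and-Out with a warm start}

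The following is~\cite[Theorem~1]{VW26}, with $\log^2\frac1\varepsilon$ in place of
$\log^4\frac1\varepsilon$. As there, $\tilde O$ suppresses logarithms of the parameters
other than $\varepsilon$. The proof is in Appendix~\ref{App:Main} and relies on no result
from the sampling literature.

\begin{theorem}\label{Thm:Main}
Let $\X\subset\R^n$ be a compact body, $n\ge2$, and let $\pi\propto\one_\X$. Assume:
\begin{enumerate}
\item $\X$ has $(\alpha,\beta)$-volume growth, where $\alpha\ge1$ and $\beta\ge\frac1n$;
\item $\pi$ satisfies a Poincar\'e inequality with constant $\CPI\ge1$.
\end{enumerate}
Let $q\ge2$, $\varepsilon\in(0,\frac12)$ and $M\ge1$, and let $x_0\sim\rho_0$ be $M$-warm
with respect to $\pi$. Put $\kappa=4\beta^2n^3$ and $\Lambda=q\,\CPI\,\alpha M\kappa/\varepsilon$,
and run \InO{} with
\begin{equation}\label{Eq:Param}
N=\big\lceil(600\Lambda)^2\big\rceil,\qquad
h=\frac1{\kappa\log N},\qquad
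T=\left\lceil\frac{2q\,\CPI}{h}\log\frac{4M}{\varepsilon}\right\rceil .
\end{equation}
Then $\Pr(\Succ)\ge1-\varepsilon$, the output satisfies
$\sR_q(\rho_T\,\|\,\pi)\le\varepsilon$, and
\begin{equation}\label{Eq:Cost}
\E[\#\text{ of trials}]\le18\,q\,\CPI\,\alpha M\kappa\,\log N\,\log\frac{4M}{\varepsilon},
\end{equation}
which is $\tilde O\big(q\,\CPI\,\alpha\,\beta^2M\,n^3\log^2\frac1\varepsilon\big)$.
\end{theorem}

Changing a single lemma in the proof saves a factor of $n$. This addition, proved in
Appendix~\ref{App:Quad}, is not needed for Theorem~\ref{Thm:Main}.

\begin{theorem}\label{Thm:Quad}
Under the same assumptions, the guarantees on $\Pr(\Succ)$ and $\sR_q(\rho_T\,\|\,\pi)$ and
the bound~\eqref{Eq:Cost} also hold with $\kappa=8\beta^2n^2$. The expected number of
trials is then $\tilde O\big(q\,\CPI\,\alpha\,\beta^2M\,n^2\log^2\frac1\varepsilon\big)$.
\end{theorem}

A convex body containing a unit ball has $(1,1)$-volume growth, so Theorem~\ref{Thm:Quad}
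recovers the dimension dependence of~\cite{KVZ26}. To our knowledge, the quadratic bound
is new for nonconvex bodies.

\section{Preliminaries}

\paragraph{Notation and definitions.}
A \textit{compact body} is a compact subset of $\R^n$ with non-empty interior. We write
$\X_t=\{x\colon\dist(x,\X)\le t\}$ for the $t$-neighborhood of $\X$. The letter $Z$ always
denotes a standard Gaussian vector in $\R^n$, independent of everything else, and $\N_h$
is the density of $\sqrt hZ$. Logarithms are natural, and $\|\cdot\|_q$ is the norm of
$L^q(\pi)$.

\subsection{Isoperimetry and volume growth}

The distribution $\pi$ satisfies a \textbf{Poincar\'e inequality} with constant $\CPI$ if
$\Var_\pi(\phi)\le\CPI\,\E_\pi\|\nabla\phi\|^2$ for every smooth $\phi\colon\R^n\to\R$.

\begin{definition}[\cite{VW26}]
A compact body $\X$ has \textbf{$(\alpha,\beta)$-volume growth} if
$\Vol(\X_t)\le\alpha(1+t\beta)^n\,\Vol(\X)$ for every $t>0$.
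\end{definition}

\subsection{R\'enyi divergence and warmness}

If $\rho$ has density $f$ with respect to $\pi$, its \textbf{R\'enyi divergence} of order
$q>1$ is $\sR_q(\rho\,\|\,\pi)=\frac q{q-1}\log\|f\|_q$. We call $\rho$ \textbf{$M$-warm}
if $f\le M$.

\subsection{Review: The Proximal Sampler}\label{Sec:Prox}

The \textit{Proximal Sampler} is \InO{} with the threshold removed. In this section and in
the proofs, $x_i$ and $y_i$ denote its iterates. Let
\[
X\sim\pi,\qquad Y=X+\sqrt hZ,\qquad \ell(y)=\Pr\big(y+\sqrt hZ\in\X\big)>0 .
\]
The function $\ell$ is the \textit{local conductance}: it is the chance that one trial
from $y$ succeeds. The pair $(X,Y)$ has density $\one_\X(x)\,\N_h(y-x)/\Vol(\X)$.
Therefore
\begin{equation}\label{Eq:DensityY}
Y\text{ has density }\ \ell(y)/\Vol(\X),
\end{equation}
and the law of $X$ given $Y=y$ is $\N(y,hI_n)$ conditioned on $\X$. So Step 2 samples $Y$
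given $X=x_i$, and Step 3 without a threshold samples $X$ given $Y=y_i$.

Suppose $x_i$ has density $f_i$ with respect to $\pi$. Then $(x_i,y_i)$ has density
$f_i(x)$ with respect to the law of $(X,Y)$. Taking the marginal, and then arguing in the
same way for $(x_{i+1},y_i)$, we find that $y_i$ and $x_{i+1}$ have densities
\begin{equation}\label{Eq:Update}
g_i(y)=\E[f_i(X)\mid Y=y],\qquad f_{i+1}(x)=\E\,g_i(x+\sqrt hZ)
\end{equation}
with respect to the laws of $Y$ and $X$ respectively. Both operations are averages, so
from an $M$-warm start,
\begin{equation}\label{Eq:Warm}
0\le f_i\le M\quad\text{and}\quad 0\le g_i\le M\qquad\text{for all }i\ge0 .
\end{equation}

\section{Analysis of the In-and-Out algorithm}

Theorem~\ref{Thm:Main} rests on two lemmas about the Proximal Sampler.
Lemma~\ref{Lem:Mix} bounds the number of iterations, and Lemma~\ref{Lem:Trials} bounds the
cost of each one. Lemma~\ref{Lem:Quad} is the substitute for Lemma~\ref{Lem:Trials} that
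gives Theorem~\ref{Thm:Quad}. Throughout, we keep the assumptions of
Theorem~\ref{Thm:Main} on $\X$, $\pi$, $q$ and $\rho_0$.

\subsection{Outer convergence under isoperimetry}

The first lemma is proved in Appendix~\ref{App:Mix}.

\begin{lemma}\label{Lem:Mix}
For every $h>0$ and every integer $T\ge0$,
\[
\|f_T-1\|_q\le M\left(1+\frac h{\CPI}\right)^{-T/q}.
\]
\end{lemma}

We claim no novelty for this lemma, and prove it so that the argument is complete. The
contraction of variance behind it is due to~\cite{CCSW22,KVZ26}. It is equivalent, up to a
factor of two in the exponent, to a bound on the maximal correlation of $X$ and $Y$; see
Klartag and Ordentlich~\cite[Theorem~1.1]{KO25} and Chen, Liu and
Yang~\cite[Theorem~2.3]{CLY26}. The gradient estimate~\eqref{Eq:Reverse} in our proof is
the classical reverse Poincar\'e inequality for the heat
semigroup~\cite[Section~4.7]{BGL14}.

\subsection{Bound on the expected number of trials under stationarity}

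From a point $y$, Step 3 with threshold $N$ uses at most $\min\{1/\ell(y),N\}$ trials on
average. We therefore define
\[
\tau(h,N)=\E\,\min\left\{\frac1{\ell(Y)},\,N\right\}.
\]
The next lemma is proved in Appendix~\ref{App:Trials}.

\begin{lemma}\label{Lem:Trials}
If $N\ge2$ and $0<h\le1/(4\beta^2n^3\log N)$, then $\tau(h,N)\le6\alpha$.
\end{lemma}

\paragraph{Comparison with the original proof.}
We follow~\cite{KVZ26,VW26} in splitting according to whether $Y$ lies in a neighborhood
$\X_r$, and in cancelling $1/\ell$ against the density~\eqref{Eq:DensityY} inside it. We
also use the bound from~\cite{KVZ26} on the bias caused by conditioning on success.
There are three differences.
\begin{itemize}
\item The escape estimate~\cite[Lemma~6]{VW26} bounds $\Pr(Y\notin\X_r)$ by $\alpha(n+1)$
times a $2n$-dimensional Gaussian tail, for small $h$ and under volume growth. We use
$\Pr(Y\notin\X_r)\le\Pr(\sqrt h\|Z\|>r)$, which is stronger and holds for every body and
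every $h$.
\item Failure and cost have separate proofs in~\cite[Lemmas~7 and~8]{VW26}. Here the
single quantity $\tau$ controls both.
\item The induction in~\cite[Lemma~9]{VW26} tracks warmness conditionally on the success
of earlier iterations. Such conditioning reweights $y_i$, and need not preserve the
constant $M$ exactly. We work with the unconditioned chain and condition once, at the end.
\end{itemize}

\subsection{A larger step size}

The following lemma is proved in Appendix~\ref{App:Quad}.

\begin{lemma}\label{Lem:Quad}
If $N\ge3$ and $0<h\le1/(8\beta^2n^2\log N)$, then $\tau(h,N)\le6\alpha$.
\end{lemma}

\paragraph{Comparison with the convex case.}
For convex $\X$, a separating halfspace gives $\ell(y)\le\exp(-\dist(y,\X)^2/2h)$. The
lack of such a halfspace is the reason given in~\cite{VW26} for the extra factor of $n$.
Gaussian concentration shows that the same inequality holds for \textit{every} body, once
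$\dist(y,\X)$ is replaced by its average $\E\,\dist(y+\sqrt hZ,\X)$. The averaging costs
nothing after we integrate over $y$. Gaussian concentration was used earlier by Fan, Yuan
and Chen~\cite{FYC23} to enlarge the step size of the Proximal Sampler, for potentials
with some smoothness.

\section{Discussion and future work}

The proof of Theorem~\ref{Thm:Main} uses no regularity of the boundary, and it uses volume
growth only at the radius $1/(n\beta)$. The proof of Theorem~\ref{Thm:Quad} uses volume
growth at all radii, and shows that the gap between the exponents in the convex and
nonconvex cases came from the analysis alone.

Two problems posed in~\cite{VW26} are not addressed here. One is to produce a warm start
for a nonconvex body. The other is their conjecture that volume growth can be weakened to
a bound on the ratio of surface area to volume.

\appendix

\section{Proofs for the analysis of In-and-Out}

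\subsection{Proof of Lemma~\ref{Lem:Mix}}\label{App:Mix}

\begin{proof}
Fix $i$. Since $g_i$ is bounded, formula~\eqref{Eq:Update} defines $f_{i+1}=g_i*\N_h$ as a
smooth function on all of $\R^n$. Differentiating the Gaussian kernel gives, for each unit
vector $v$,
\[
\sqrt h\,\langle v,\nabla f_{i+1}(x)\rangle
=\E\big[\langle v,Z\rangle\,g_i(x+\sqrt hZ)\big]
=\Cov\big(\langle v,Z\rangle,\;g_i(x+\sqrt hZ)\big).
\]
As $\langle v,Z\rangle$ has variance $1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{Eq:Reverse}
h\,\|\nabla f_{i+1}(x)\|^2\le\Var\big(g_i(x+\sqrt hZ)\big)=\Var\big(g_i(Y)\mid X=x\big).
\end{equation}
Now apply, in order, Jensen's inequality, the law of total variance, and
\eqref{Eq:Reverse} together with the Poincar\'e inequality:
\begin{align*}
\Var_\pi(f_i)\ \ge\ \Var\big(g_i(Y)\big)
&=\Var_\pi(f_{i+1})+\E\,\Var\big(g_i(Y)\mid X\big)\\
&\ge\left(1+\frac h{\CPI}\right)\Var_\pi(f_{i+1}).
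\end{align*}
By~\eqref{Eq:Warm}, $\Var_\pi(f_0)\le M^2$ and $|f_T-1|\le M$. Since $\E_\pi f_T=1$, we
conclude that
\[
\|f_T-1\|_q^q\le M^{q-2}\,\Var_\pi(f_T)\le M^q\left(1+\frac h{\CPI}\right)^{-T}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Trials}}\label{App:Trials}

\begin{proof}
Let $r=1/(n\beta)$. Since $X\in\X$, the event $Y\notin\X_r$ forces $\sqrt h\|Z\|>r$.
We bound the minimum by $1/\ell(Y)$ when $Y\in\X_r$, and by $N$ otherwise.
By~\eqref{Eq:DensityY}, this gives
\[
\tau(h,N)\le\frac{\Vol(\X_r)}{\Vol(\X)}+N\,\Pr\big(\sqrt h\|Z\|>r\big).
\]
The first term is at most $\alpha(1+\frac1n)^n\le e\alpha$. For the second, note that
$\E\,e^{\|Z\|^2/4}=2^{n/2}$ and $r^2/(4h)\ge n\log N$. Markov's inequality and $n,N\ge2$
give
\[
\Pr\big(\sqrt h\|Z\|>r\big)\le\big(\sqrt2/N\big)^n\le\frac2{N^2}\le\frac1N .
\]
Hence $\tau(h,N)\le e\alpha+1\le6\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}\label{App:Main}

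\begin{proof}
We use only two facts about $\kappa$: that $\kappa\ge1$, which holds because $n\beta\ge1$,
and that the parameters~\eqref{Eq:Param} satisfy $\tau(h,N)\le6\alpha$, which is
Lemma~\ref{Lem:Trials}.

Run the Proximal Sampler and \InO{} with the same randomness, so that they agree unless
and until \InO{} fails. Let $G_i$ be the number of trials of the Proximal Sampler in
iteration $i$, and put
\[
W=\sum_{i=0}^{T-1}\min\{G_i,N\}.
\]
Then \InO{} makes at most $W$ trials, and it can fail only if $W\ge N$.

\paragraph{(1) Expected number of trials:}
Given $y_i$, the variable $G_i$ is geometric with mean $1/\ell(y_i)$. Since $g_i\le M$,
\[
\E\min\{G_i,N\}\le\E\min\{1/\ell(y_i),N\}\le M\,\tau(h,N)\le6\alpha M .
\]
Also $T\le3q\,\CPI\,\kappa\log N\log\frac{4M}\varepsilon$, because $\lceil2s\rceil\le3s$
for $s\ge1$. Therefore
\[
\E W\le6\alpha MT\le18\,\varepsilon\Lambda\,\log N\,\log\frac{4M}\varepsilon,
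\]
which is~\eqref{Eq:Cost}. The $\tilde O$ form follows from $\log N=O(\log\Lambda)$.

\paragraph{(2) Failure probability:}
We have $4M/\varepsilon\le N$, $\log N\le2N^{1/4}$ and $\sqrt N\ge600\Lambda$. By Markov's
inequality and part (1),
\[
1-\Pr(\Succ)\le\frac{\E W}N\le\frac{18\,\varepsilon\Lambda\log^2N}N
\le\frac{72\,\varepsilon\Lambda}{\sqrt N}\le\frac\varepsilon8 .
\]

\paragraph{(3) Error guarantee:}
Since $h\le1\le\CPI$, we have $1+h/\CPI\ge e^{h/(2\CPI)}$. Lemma~\ref{Lem:Mix} and the
choice of $T$ then give $\|f_T\|_q\le1+\|f_T-1\|_q\le1+\varepsilon/4$. For every
measurable set $A$,
\[
\rho_T(A)=\frac{\Pr(x_T\in A,\ \Succ)}{\Pr(\Succ)}
\le\frac1{1-\varepsilon/8}\int_Af_T\dd\pi .
\]
So the density of $\rho_T$ with respect to $\pi$ is at most $f_T/(1-\varepsilon/8)$. As
$\frac q{q-1}\le2$,
\[
\sR_q(\rho_T\,\|\,\pi)\le2\log\frac{1+\varepsilon/4}{1-\varepsilon/8}
\le2\left(\frac\varepsilon4+\frac\varepsilon4\right)=\varepsilon .\qedhere
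\]
\end{proof}

\section{Proofs for the larger step size}\label{App:Quad}

We use the Gaussian concentration inequality~\cite[Theorem~5.6]{BLM13}: if
$F\colon\R^n\to\R$ is $L$-Lipschitz and $t\ge0$, then
$\Pr\big(F(Z)-\E F(Z)\ge t\big)\le e^{-t^2/(2L^2)}$.

\begin{proof}[Proof of Lemma~\ref{Lem:Quad}]
Let $u(x)=2n\beta\,\dist(x,\X)$ and $m(y)=\E\,u(y+\sqrt hZ)$. The function
$F(z)=-u(y+\sqrt hz)$ is $2n\beta\sqrt h$-Lipschitz, has Gaussian mean $-m(y)$, and
vanishes when $y+\sqrt hz\in\X$. Concentration with $t=m(y)$ gives
\[
\ell(y)\le\exp\left(-\frac{m(y)^2}{8n^2\beta^2h}\right)\le N^{-m(y)^2}.
\]
We claim that
\[
\min\{1,N\ell(y)\}\le e^{1-m(y)}\le e\;\E\,e^{-u(y+\sqrt hZ)} .
\]
The first inequality is trivial if $m(y)\le1$. If $m(y)>1$, it follows from
$N^{1-m(y)^2}\le e^{1-m(y)^2}\le e^{1-m(y)}$. The second is Jensen's inequality.

Integrate over $y$, using~\eqref{Eq:DensityY}, Tonelli's theorem and the translation
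invariance of Lebesgue measure:
\[
\tau(h,N)=\frac1{\Vol(\X)}\int_{\R^n}\min\{1,N\ell(y)\}\dd y
\le\frac e{\Vol(\X)}\int_{\R^n}e^{-u(x)}\dd x .
\]
By volume growth, $\Vol\{u\le s\}\le\alpha(1+\frac s{2n})^n\,\Vol(\X)\le\alpha e^{s/2}\,\Vol(\X)$.
Hence
\[
\int_{\R^n}e^{-u(x)}\dd x=\int_0^\infty e^{-s}\,\Vol\{u\le s\}\dd s\le2\alpha\,\Vol(\X),
\]
and $\tau(h,N)\le2e\alpha\le6\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Quad}]
For $\kappa=8\beta^2n^2$ we have $\kappa\ge1$, and Lemma~\ref{Lem:Quad} shows that the
parameters~\eqref{Eq:Param} satisfy $\tau(h,N)\le6\alpha$. These are the only two facts
about $\kappa$ used in Appendix~\ref{App:Main}.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AK91}
D.~Applegate and R.~Kannan.
Sampling and integration of near log-concave functions.
In \textit{Symposium on Theory of Computing}, 1991.

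\bibitem{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\textit{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\textit{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{CDV10}
K.~Chandrasekaran, D.~Dadush, and S.~Vempala.
Thin partitions: Isoperimetric inequalities and a sampling algorithm for star shaped bodies.
In \textit{Symposium on Discrete Algorithms}, 2010.

\bibitem{CLY26}
H.~Chen, S.~Liu, and J.~Yang.
Markov chain Monte Carlo with diffusion paths. arXiv:2607.11631, 2026.

\bibitem{CCSW22}
Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono.
Improved analysis for a proximal algorithm for sampling.
In \textit{Conference on Learning Theory}, PMLR 178:2984--3014, 2022.

\bibitem{DFK91}
M.~Dyer, A.~Frieze, and R.~Kannan.
A random polynomial-time algorithm for approximating the volume of convex bodies.
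\textit{Journal of the ACM}, 38(1):1--17, 1991.

\bibitem{FYC23}
J.~Fan, B.~Yuan, and Y.~Chen.
Improved dimension dependence of a proximal algorithm for sampling.
In \textit{Conference on Learning Theory}, 2023.

\bibitem{KO25}
B.~Klartag and O.~Ordentlich.
The strong data processing inequality under the heat flow.
\textit{IEEE Transactions on Information Theory}, 71(5):3317--3333, 2025.
Numbering follows arXiv:2406.03427.

\bibitem{KV26}
Y.~Kook and S.~S. Vempala.
A unified complexity bound for logconcave sampling. arXiv:2606.12694, 2026.

\bibitem{KVZ26}
Y.~Kook, S.~S. Vempala, and M.~S. Zhang.
In-and-Out: Algorithmic diffusion for sampling convex bodies.
\textit{Random Structures \& Algorithms}, 68(3):e70061, 2026.

\bibitem{LST21}
Y.~T. Lee, R.~Shen, and K.~Tian.
Structured logconcave sampling with a restricted Gaussian oracle.
In \textit{Conference on Learning Theory}, PMLR 134:2993--3050, 2021.

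\bibitem{VW26}
S.~S. Vempala and A.~Wibisono.
The geometry of efficient nonconvex sampling.
In \textit{Conference on Learning Theory}, PMLR 336:6496--6532, 2026.
Numbering follows arXiv:2603.25622.

\end{thebibliography}

\end{document}
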